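\documentclass[3p,preprint]{elsarticle}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newproof{proof}{Proof}
\newcommand{\CC}{{\cal C}}

\begin{document}
\begin{frontmatter}

\title{On the Boundedness Problem for Indexed Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A language is ``bounded'' if it is contained in $w_1^*\cdots w_k^*$ for some words $w_1,\ldots,w_k$. This property has been known to be decidable for context-free grammars since 1964. Here it is shown to be decidable for indexed grammars, and therefore for one-way stack automata, nested stack automata, and ET0L systems. The store language of an indexed grammar is regular, and this is used to replace the grammar by a finite graph labelled by morphisms. The periods that such a graph can generate are then shown to have computable length whenever the language is bounded. Limits to the result are also obtained. Indexed grammars form order two of the hierarchy of higher-order grammars. At order three the problem is at least as hard as the Skolem problem, and at order four it is undecidable.
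\end{abstract}

\begin{keyword}
Bounded Languages \sep Indexed Grammars \sep Store Languages \sep Stack Automata \sep Decidability
\end{keyword}

\end{frontmatter}

\section{Introduction}

A language $L$ is bounded if $L\subseteq w_1^*\cdots w_k^*$ for some words $w_1,\ldots,w_k$. The boundedness problem for a class of machines or grammars asks whether a given member describes a bounded language. Ginsburg and Spanier solved it for context-free grammars \cite{GS}. Much later it was solved for vector addition systems \cite{CHZ}, for pushdown automata with reversal-bounded counters \cite{Baumann}, and for finite-turn Turing machines with additional stores such as flip-pushdowns and counters \cite{IMBounded}. For most other models it has stayed open.

To our knowledge, these include one-way stack automata, ET0L systems, and the indexed grammars of Aho \cite{Aho68}, which generalize both. For an indexed grammar one can test containment in a \emph{given} product $w_1^*\cdots w_k^*$. One can also test whether single letters suffice for the $w_i$, since downward closures are computable \cite{Zetzsche}. The difficulty is to find the words $w_i$. Even for a language $\{h(\varphi^n(a))\mid n\geq 0\}$ of prefixes of an infinite word, with $h$ and $\varphi$ morphisms, boundedness is the HD0L ultimate periodicity problem. That problem was open for decades before it was solved by Durand \cite{Durand13} and Mitrofanov \cite{Mitrofanov}.

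The store language of a machine consists of the store configurations that occur in its accepting computations. It is regular for pushdown automata \cite{Greibach}. Ibarra and McQuillan \cite{IMStore} extended this to many other stores, and they used it by letting a machine run a finite automaton for a store language along its own stack. They later applied store languages to the boundedness of flip-pushdown automata \cite{IMBounded}. The same idea is the starting point here. A finite automaton tells which nonterminals are of use on top of a given stack. Hence a stack can be pumped without regard to the derivation that pushed it, and the pumped stack still produces factors of the language.

The following results are obtained:
\begin{enumerate}
\item Boundedness is decidable for indexed grammars, and suitable words $w_1,\ldots,w_k$ can be computed when they exist. The same follows for one-way stack automata, nested stack automata, and ET0L systems.
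\item For safe higher-order grammars of order three, a decision procedure for boundedness would solve the Skolem problem.
\item For safe grammars of order four, boundedness is undecidable. So is the question whether a deterministic scheme generates an ultimately periodic word.
\end{enumerate}

The proof of the first result computes a number $B$ such that, if the language is bounded, then every primitive word with unbounded powers in it has length at most $B$. Three known ideas are used along the way. The separation of letters into growing ones, bounded ones, and those that push out runs of bounded letters comes from the theory of D0L systems \cite{ER,Pansiot}. The search for a repeated coding by return words in Lemma \ref{commute} adapts Durand's argument for one primitive morphism \cite{Durand12}. Simon's factorization forests \cite{Simon} make it possible to pass from one morphism to arbitrary sequences of morphisms. Decidability of HD0L periodicity is not assumed, and it is obtained as a special case.

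\section{Notation}

The empty word is $\epsilon$, and a \emph{factor} is a contiguous finite subword. The factors of a language are those of its words. For a primitive word $q$, a finite or infinite word is \emph{$q$-periodic} if all its factors are factors of $q^\omega$. An infinite word is \emph{recurrent} if each of its factors occurs infinitely often. A primitive word $w$ is an \emph{essential period} of $L$ if all powers of $w$ are factors of $L$. Morphisms are composed by $\sigma\sigma'(x)=\sigma(\sigma'(x))$.

Two non-empty words commute if and only if they are powers of the same primitive word. The following facts are also standard (see \cite{Lothaire}), where $q$ and $q'$ are primitive.
\begin{enumerate}
\item[(W1)] A $q$-periodic word of length at least $|q|$ occurs in $q^\omega$ at only one position modulo $|q|$.
\item[(W2)] If a word of length at least $|q|+|q'|$ is both $q$-periodic and $q'$-periodic, then $q$ and $q'$ are conjugate (Fine and Wilf).
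\item[(W3)] An infinite word is $q$-periodic if all its factors of length $|q|+1$ are.
\item[(W4)] For every infinite language, there is a recurrent infinite word all of whose factors are factors of the language.
\end{enumerate}

Every bounded language is contained in a product $K=w_1^*\cdots w_k^*$ of stars of primitive words. Given such a $K$, let $\rho=\max_i|w_i|$.

\begin{lemma}\label{bounded}
\begin{enumerate}
\item A recurrent infinite word whose factors are all factors of $K$ is $w_i$-periodic for some $i$.
\item Let $w$ be primitive. No word of $K$ contains $k$ disjoint factors, each of which has a $w$-periodic factor of length $|w|+\rho$ without being $w$-periodic itself.
\end{enumerate}
\end{lemma}
\begin{proof}
Among $k$ disjoint factors of a word of $K$, one lies within a single block and so is $w_i$-periodic for some $i$. With (W2), this gives part 2. For part 1, apply it to $k$ disjoint occurrences of a prefix. Some index $i$ serves infinitely many prefixes.
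\qed\end{proof}

An \emph{indexed grammar} $G$ has nonterminals $N$, terminals $\Sigma$, and stack symbols $\Gamma$. A nonterminal $A$ carrying a stack $\xi\in\Gamma^*$ is written $A[\xi]$, with the top on the right. Productions have the forms
$$A\to a,\qquad A\to\epsilon,\qquad A\to B,\qquad A\to BC,\qquad A\to B[f],\qquad A[f]\to B .$$
The last two push and pop $f$. The first two discard the stack, and the others pass it to every nonterminal on the right. Derivations begin with the start symbol and an empty stack. Indexed languages are effectively closed under intersection with regular languages and under generalized sequential machine (gsm) mappings, and emptiness is decidable for them \cite{Aho68}. Finiteness is decidable as well \cite{Hayashi}.

\section{Store Languages of Indexed Grammars}

For $A\in N$ and $\gamma\in\Gamma\cup\{\epsilon\}$, let $F(A,\gamma)$ be the set of words $z\in(\Sigma\cup N)^*$ derivable from $A[\gamma]$ with an empty stack on every nonterminal of $z$. For such a $z$ and any stack $\xi$, the form $A[\xi\gamma]$ derives $z$ with $\xi$ attached to each nonterminal. The language $F(A,\gamma)$ is effectively indexed: add a bottom marker, on which a nonterminal may turn into a terminal copy of itself. So one can decide whether it meets a given regular language, and find a common word if it does.

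Let $Y(\xi)$ be the set of nonterminals $A$ such that $A[\xi]$ derives a terminal word. Cut a derivation tree of $A[\xi f]$ at the first node with stack $\xi$ on each branch. This shows that $A\in Y(\xi f)$ if and only if $F(A,f)$ meets $(\Sigma\cup Y(\xi))^*$. Thus $Y(\xi f)$ is computable from $Y(\xi)$ and $f$. The same holds for the set of nonterminals that derive $\epsilon$. A grammar or a pushdown automaton can keep either set up to date, by saving the old value with each pushed symbol.

In particular, the productions $A\to\epsilon$ can be removed as for context-free grammars, by letting $A\to BC$ omit a child that derives $\epsilon$. Only the empty word is lost, which does not affect boundedness. From now on $G$ has no such productions, and every terminal occurs in $L(G)$.

\begin{definition}
The store language $S(G)$ is the set of words $\xi A$ such that $A[\xi]$ labels a node in the derivation tree of some word of $L(G)$.
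\end{definition}

\begin{proposition}\label{store}
$S(G)$ is effectively regular.
\end{proposition}
\begin{proof}
Construct a pushdown automaton that walks down one branch of a derivation tree. It keeps the nonterminal in its state and the stack $\xi$ on its pushdown, and it maintains $Y(\xi)$. At a production $A\to BC$ it moves to either child, provided that the other is in $Y(\xi)$. It accepts on applying a production $A\to a$. The store language of a pushdown automaton is effectively regular \cite{Greibach,IMStore}, and a gsm turns this one into $S(G)$.
\qed\end{proof}

Fix a deterministic finite automaton for $S(G)$. The state $\tau$ that it reaches on $\xi$ is the \emph{type} of $\xi$, and $\tau f$ denotes the type of $\xi f$. The type determines the set $U(\tau)=\{A\mid \xi A\in S(G)\}$. It will serve as the finite control of the following device.

\begin{definition}
A morphic system over $\Sigma$ is a finite directed graph with an initial vertex. Each vertex $p$ has an alphabet $V_p$, which is $\Sigma$ for the initial vertex. Each edge from $p$ to $p'$ carries a non-erasing morphism from $V_{p'}^*$ to $V_p^*$. A path $e_1\cdots e_n$ acts as the composition of its morphisms, in this order. The values of the system are the words $\alpha(x)$, where $\alpha$ is a path from the initial vertex to some $p$, and $x\in V_p$.
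\end{definition}

\begin{proposition}\label{transfer}
From $G$ one can construct a morphic system $H$ such that:
\begin{enumerate}
\item every value of $H$ is a factor of $L(G)$;
\item if $L(G)$ is bounded and $w$ is an essential period of it, then $H$ has arbitrarily long $w$-periodic values.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $V_\tau=\Sigma\cup U(\tau)$. For each $A\in U(\tau f)$, fix a word $\kappa_{\tau,f}(A)\in F(A,f)\cap V_\tau^+$. One exists, by cutting a derivation tree as above. Extend $\kappa_{\tau,f}$ to a morphism that fixes the terminals.

The system has a vertex with alphabet $V_\tau$ for each type $\tau$, and an edge carrying $\kappa_{\tau,f}$ from $\tau$ to $\tau f$. An edge from the initial vertex to the type of the empty stack fixes the terminals and maps each nonterminal $A$ to some terminal word derived from $A[\epsilon]$. So a stack $\xi$ of type $\tau$ defines a path $v_\xi$, and $A[\xi]$ derives $v_\xi(A)$ for all $A\in U(\tau)$.

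For $A,A'\in U(\tau)$, a \emph{link} from $A$ to $A'$ is a word $x\in V_\tau^*$ such that $xA'y\in F(A,\epsilon)$ for some $y\in V_\tau^*$. Select the empty link if there is one, and select one non-empty link if there is one. For $A\in U(\tau)$, add vertices $(\tau,A,\uparrow)$ and $(\tau,A,\downarrow)$ whose alphabet is $V_\tau$ with a new letter $Z$. Add the following edges.
\begin{itemize}
\item For each selected link $x$ from $A$ to $A'$, an edge $(\tau,A,\uparrow)\to(\tau,A',\uparrow)$ with $Z\mapsto Zx$, and an edge $(\tau,A',\downarrow)\to(\tau,A,\downarrow)$ with $Z\mapsto xZ$. If $x\neq\epsilon$, also edges $\tau\to(\tau,A',\uparrow)$ and $\tau\to(\tau,A,\downarrow)$ with $Z\mapsto x$. All of these fix $V_\tau$.
\item For each production $A\to B[f]$, an edge $(\tau,A,\uparrow)\to(\tau f,B,\uparrow)$. For each production $A[f]\to B$, an edge $(\tau,B,\downarrow)\to(\tau f,A,\downarrow)$. These are added whenever both ends exist. They fix $Z$ and otherwise act as $\kappa_{\tau,f}$.
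\end{itemize}
Finally, add a second copy of these vertices and edges, with left and right interchanged.

By induction on the path, a value $z$ of $Z$ in the first copy satisfies $A[\xi]\Rightarrow^* z\,A'[\xi']\,y$ for some $\xi A,\xi'A'\in S(G)$ and $y\in\Sigma^*$. Hence $z$ is a factor of $L(G)$. So are the words $v_\xi(A)$, and part 1 follows.

For part 2, let $L(G)\subseteq K$, let $m$ be large, and take a derivation tree whose yield contains $w^M$, with $M$ very large compared to $m$. Some branch ending in this occurrence of $w^M$ has at least $\log_2M$ nodes at which both subtrees meet the occurrence. By symmetry, assume that the branch turns right at half of them or more. Consider the segment of the branch after the first such turn, and \emph{mark} the steps at which it turns right. The subtrees hanging to its left lie within $w^M$, and their yields are non-empty and consecutive.

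A \emph{level piece} is a part of the segment that starts and ends with the same stack and has no shorter stack in between. We claim that some part of the segment is a concatenation of level pieces and pushes, or of level pieces and pops, in which $m$ of the level pieces contain a marked step.

To see this, match pushes and pops as brackets. Form the tree of inclusions whose root is the segment, whose leaves are the marked steps, and whose other nodes are the matched pairs that enclose a marked step. Every node but the root is a level piece. Unmatched pops precede unmatched pushes, so the claim holds if some node has $2m$ children. Otherwise, as there are very many leaves, some leaf has $2m$ ancestors other than the root that have several children. At $m$ of them, the child leading to the leaf has a sibling on the same side. If these siblings precede the leaf, take the part from the start of the highest such ancestor to the leaf. If they follow it, take the part from the leaf to the end of that ancestor. This proves the claim.

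Let $z_1,\ldots,z_m$ be the words produced on the left by $m$ consecutive marked level pieces of this part. Their product is a factor of $w^M$. Suppose that the $j$th piece leads from $A[\xi]$ to $A'[\xi]$. Cutting its side subtrees at the first nodes with stack $\xi$ gives a non-empty link from $A$ to $A'$. (For an unmarked piece, it gives the empty link.) Let $x$ be the selected non-empty link, and put $c_j=v_\xi(x)$. The piece can be replaced by a derivation that produces $c_j$ on the left, independently of the other pieces.

Call $j$ \emph{good} if $c_j$ can be read in $w^\omega$ from the position where $z_j$ starts to the position where $z_j$ ends, both taken modulo $|w|$. Put $\Lambda=|w|+\rho$. If $j$ is not good and $\Lambda<j\leq m-\Lambda$, then by (W1) the word
$$z_{j-\Lambda}\cdots z_{j-1}\,c_j\,z_{j+1}\cdots z_{j+\Lambda}$$
is not $w$-periodic. By part 2 of Lemma \ref{bounded}, there cannot be $k$ such indices at mutual distances greater than $2\Lambda$. So the number of indices that are not good is bounded independently of $m$.

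It follows that there are arbitrarily long intervals of good indices. The product of the $c_j$ over such an interval is $w$-periodic, and it is a value of $Z$. Indeed, follow $v_\xi$ for the shortest stack $\xi$ involved. Then follow the pieces and pushes forwards through the $\uparrow$-vertices, or the pieces and pops backwards through the $\downarrow$-vertices.
\qed\end{proof}

\section{Periods of Morphic Systems}

In this section, $H$ is a morphic system whose values are all factors of $K=w_1^*\cdots w_k^*$. The aim is to bound its periods by a number computed from $H$ alone, without knowledge of $K$ or $\rho$.

An infinite word $X$ over $V_p$ is \emph{admissible} at $p$ if it is recurrent and each of its factors is a factor of $\beta(x)$, for some path $\beta$ from $p$ and some letter $x$. If $\psi$ is a path from $p'$ to $p$, then $\psi(X)$ is admissible at $p'$. Lemma \ref{bounded} gives:
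\begin{itemize}
\item[($*$)] If $X$ is admissible at $p$ and $\alpha$ is a path from the initial vertex to $p$, then $\alpha(X)$ is $q$-periodic for some primitive $q$ with $|q|\leq\rho$.
\end{itemize}

\subsection{Morphisms with an Idempotent Shape}

The \emph{shape} of a non-erasing morphism $\sigma$ records three things for each letter $x$: the letters of $\sigma(x)$ in order of first occurrence, the same letters in order of last occurrence, and whether $|\sigma(x)|\geq2$. The shapes of two morphisms determine the shape of their composition.

Let $\CC$ be a set of non-erasing endomorphisms of $V^*$ that share one idempotent shape. Then every product of members of $\CC$ has this shape too. Let $s\geq2$ bound $|\sigma(x)|$ for $\sigma\in\CC$ and $x\in V$. Write $x\to y$ if $y$ occurs in $\sigma(x)$. By idempotence, $x\to y$ holds if and only if $x\to z\to y$ for some $z$.

A letter $x$ is \emph{growing} if $x\to y$ for some $y$ with $y\to y$ and $|\sigma(y)|\geq2$, and it is \emph{static} otherwise. A word is static if all its letters are. The image of a static letter is static. The image of a growing letter contains a growing letter, and its length tends to infinity with the number of morphisms applied.

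A \emph{left anchor} is a growing letter $y$ that is the first growing letter of $\sigma(y)$. By idempotence, the first growing letter of any image is a left anchor. For a left anchor $y$ and $\psi\in\CC^+$, write $\psi(y)=d_\psi\,y\cdots$ with $d_\psi$ static. The set of letters of $d_\psi$ does not depend on $\psi$. The anchor \emph{pushes} if this set is non-empty. Right anchors are defined symmetrically.

A \emph{seed} is a left anchor $a$ with two properties: there is no pushing anchor $y$, left or right, with $a\to y$; and $x\to a$ for every growing $x$ with $a\to x$.

\begin{lemma}\label{shape}
Let $\sigma,\sigma',\sigma_1,\ldots,\sigma_n\in\CC$ and $\psi\in\CC^*$.
\begin{enumerate}
\item If $x$ is static, then every letter of $\sigma(x)$ is fixed by all of $\CC$. So $\psi\sigma(x)=\sigma(x)$.
\item For a left anchor, $d_{\sigma_1\cdots\sigma_n}=\sigma_{n-1}(d_{\sigma_n})\cdots\sigma_1(d_{\sigma_2})\,d_{\sigma_1}$.
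\item Let $x$ be growing, and suppose that there is no pushing anchor $y$ with $x\to y$. Then the static factors of $\psi(x)$ have length at most $s^3$, and $x\to a$ for some seed $a$.
\item If $a$ is a seed, then $\sigma(a)$ begins with $a$, and $\sigma\sigma'(a)$ contains $a$ at least twice.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ be static and $x\to y$. There are arbitrarily long chains of arrows from $x$ to $y$, so $x\to z\to z\to y$ for some $z$. As $x$ is static, $\sigma(z)=z$, and thus $y=z$. This is part 1, and part 2 follows by induction on $n$.

For part 3, follow a maximal static factor as the morphisms are applied. If it lies between two growing letters, it first appears inside the image of one letter, with length at most $s-2$. After the next morphism it has length at most $s(s-2)+2(s-1)\leq s^2$, and it lies between a right anchor and a left anchor. These do not push. So after one more morphism it has length at most $s^3$, and by part 1 it never changes again. A static prefix or suffix is treated in the same way. To find a seed, restrict $\to$ to the growing letters reachable from $x$, and take a bottom strongly connected component. It contains a left anchor, and this is a seed.

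A seed $a$ does not push, so $\sigma(a)$ begins with $a$. If $a$ were the only occurrence of a growing letter in $\sigma(a)$, then $a$ would also be a right anchor that does not push. Then $\sigma(a)=a$, and $a$ would be static. So each $\sigma'(a)$ contains two occurrences of growing letters, and the image of each contains $a$.
\qed\end{proof}

\subsection{Long Sequences of Loops}\label{loops}

The next two lemmas share the following setting. The path $\alpha$ leads from the initial vertex to $p$. The word $X$ is admissible at $p$, and $V$ is its set of letters. The paths $\sigma_1,\ldots,\sigma_n$ lead from $p$ to $p$, and they restrict to endomorphisms of $V^*$ with one idempotent shape. These map letters to words of length at most $s$, and each letter of $V$ occurs in the image of some letter. Put $\CC=\{\sigma_1,\ldots,\sigma_n\}$ and $v_t=\alpha\sigma_1\cdots\sigma_t$. It is important that the constants below do not depend on $\alpha$.

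For a seed $a$, let $R$ be the set of words $r$ that begin with $a$, contain no other $a$, and are such that $ra$ is a factor of some $\psi(a)$ with $\psi\in\CC^+$. By Lemma \ref{shape}, $R$ is non-empty and $|r|\leq s(s^3+2)\leq2s^4$ for $r\in R$. Also $\sigma(r)\in R^+$ for $\sigma\in\CC$. As $R$ is a code, it can be treated as an alphabet on which $\CC$ acts.

\begin{lemma}\label{commute}
There is a number $n_1$, computable from $s$ and $|V|$, such that for each seed $a$ and each $t$ with $n_1\leq t\leq n$, the words $v_t(r)$, $r\in R$, commute pairwise.
\end{lemma}
\begin{proof}
If the words commute for one $t$, they do for all larger $t$, since $\sigma(R)\subseteq R^+$. The following version, which depends on $\rho$, comes first.
\begin{itemize}
\item[($**$)] If $\psi\in\CC^*$ and $|\alpha\psi(a)|\geq2\rho$, then the words $\alpha\psi(r)$, $r\in R$, commute pairwise.
\end{itemize}
Indeed, $ra$ is a factor of an admissible word $\psi'(X)$. By ($*$), $\alpha\psi(ra)$ is $q$-periodic with $|q|\leq\rho$. It begins and ends with $\alpha\psi(a)$, and $q$ can be chosen as a prefix of this word. By (W2), $q$ does not depend on $r$. By (W1), $\alpha\psi(r)$ is a power of $q$.

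Put $u_t=v_t(a)$. Then $u_t$ is a prefix of $u_{t+1}$ and of each $v_t(r)$. If $a\to b$ and $t\geq1$, then every letter of $\sigma_t(b)$ occurs in $\sigma_t(a)$, so $|v_t(b)|\leq s|u_t|$. Hence
$$|u_{t+1}|\leq s^2|u_t|\qquad\mbox{and}\qquad|v_t(r)|\leq2s^5|u_t|\qquad(t\geq1,\ r\in R).$$
Let $h=2^{|R|}+2$ and $\Delta=s^{2h}$. Consider the levels $t$ with $h<t\leq n_1$, where $n_1$ is chosen in Case 2.

\emph{Case 1: some $u_t$ is $q$-periodic with $|q|\leq|u_t|/\Delta$.} Choose $q$ as a prefix of $u_t$. For $t-h\leq i\leq t-2$, the word $u_i$ begins with $q$. Put $R_i=\{r\in R\mid v_i(r)\in q^+\}$. Since each $v_i(r)$ begins with $q$, (W1) shows that for $z\in R^+$,
$$v_i(z)\in q^+\quad\mbox{if and only if}\quad z\in R_i^+ .$$
The word $\sigma_{i+1}\sigma_{i+2}(a)$ begins with $ra$ for some $r\in R$. Then $v_i(r)u_i$ is a prefix of $u_t$, so $r\in R_i$, and $R_i$ is non-empty.

There are $i<j$ in this range with $R_i=R_j$. For $\pi=\sigma_{i+1}\cdots\sigma_j$, this means that $\pi(r)\in R_i^+$ if and only if $r\in R_i$. By induction on $m$, $v_i\pi^m(r)\in q^+$ if and only if $r\in R_i$. For large $m$ these words commute by ($**$), and one of them is in $q^+$. Hence $R_i=R$, as required.

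\emph{Case 2: there is no such $t$.} Then distinct occurrences of $u_t$ in any word start more than $|u_t|/\Delta$ positions apart. For $r\in R$, cut $v_t(r)$ at the positions where $u_t$ starts in $v_t(r)u_t$. This gives at most $2s^5\Delta$ pieces. For each piece $y$, the word $yu_t$ has exactly two occurrences of $u_t$, as a prefix and as a suffix. Consequently, in a product of pieces followed by $u_t$, the occurrences of $u_t$ start exactly at the cut points. So the pieces form a code.

Number the distinct pieces in order of appearance. On $R^*$, this writes $v_t=\iota_t\,g_t$, where $g_t$ maps each $r$ to its sequence of piece numbers and $\iota_t$ is injective. The number of possible maps $g_t$ is bounded in terms of $s$ and $|V|$. Choose $n_1$ so large that there are $h<i<j\leq n_1$ with $g_i=g_j$. Call this map $g$, and put $\pi=\sigma_{i+1}\cdots\sigma_j$.

The word $v_j(r)=v_i(\pi(r))$ is a product of pieces of level $i$. Since $u_i$ is a prefix of $u_j$, each of its cut points of level $j$ is also a cut point of level $i$. Hence $\iota_j=\iota_i\theta$ for a morphism $\theta$, which is injective because $\iota_j$ is. From $v_j=v_i\pi$ it follows that $\theta g=g\pi$, and therefore
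$$v_i\pi^m=\iota_i\,\theta^m g\qquad(m\geq0).$$
For large $m$, the images of the $r\in R$ under this morphism commute, by ($**$). As $\iota_i\theta^m$ is injective, the words $g(r)$ commute. So do the words $v_i(r)$.
\qed\end{proof}

\begin{lemma}\label{period}
Let $n\geq n_2=n_1+s^3+4$, and let $v_n(X)$ be $w$-periodic, with $w$ primitive. Then $|w|\leq|v_{n-1}(x)|$ for every growing letter $x$.
\end{lemma}
\begin{proof}
Assume that there is a growing letter. Put $i=n-1$, $v=v_i$, and $\pi=\sigma_n\sigma_i$. For a large $m$, consider the pumped word
$$W=v\pi^m\sigma_n(X).$$
By ($*$), it is $q$-periodic for a primitive $q$ with $|q|\leq\rho$. Each letter of $V$ occurs in $\psi(X)$ for every $\psi\in\CC^*$. So for every letter $x$, both $v\pi^m(x)$ and $v\sigma_n(x)$ are factors of $W$. By part 1 of Lemma \ref{shape},
\begin{equation}\label{static}
v\pi^j(d)=\alpha\sigma_i(d)=v(d)\qquad\mbox{for static $d$ and all $j\geq0$.}
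\end{equation}
In particular, if $y$ is a left anchor, then $v\pi^m(y)$ begins with $E^mv(y)$, where $E=v(d_\pi)$. If $y$ pushes, then $E$ is a power of a conjugate of $q$, by (W2). The same holds symmetrically for right anchors.

\emph{Step 1: $|v(x)|\geq|q|$ for every growing $x$.} By Lemma \ref{shape}, there is an arrow from $x$ to a seed or to a pushing anchor.

Suppose that $x\to a$ for a seed $a$. By Lemma \ref{commute}, the words $v_{i-3}(r)$, $r\in R$, are powers of one primitive word $q'$. So are the words $v\pi^m(r)$. Their common prefix $v\pi^m(a)$ is a long factor of $W$, and hence $|q'|=|q|$. Some $r\in R$ is a prefix of $\sigma_{i-2}\sigma_{i-1}(a)$, which gives
$$|q|\leq|v_{i-3}(r)|\leq|v_{i-1}(a)|\leq|v(x)|.$$

Suppose that $x\to y$ for a pushing anchor $y$, say a left one. Let $D$ be the set of letters of $d_\sigma$. By parts 1 and 2 of Lemma \ref{shape}, $\CC$ maps the letters of $D$ to words of fixed letters from $D$. Let $\mu$ be the largest $|\alpha(d)|$ over the fixed letters $d\in D$. Then $|E|\leq s^3\mu$. Each of the $i-1$ blocks of $d_{\sigma_1\cdots\sigma_{i-1}}$ contains every fixed letter of $D$. Hence
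$$|q|\leq|E|\leq(i-1)\mu\leq|v_{i-1}(y)|\leq|v(x)|.$$

\emph{Step 2: for a left anchor $y$, the words $v(y)$ and $v\pi^m(y)$ have the same prefix of length $|q|$.} The word $E^mv(y)$ is $q$-periodic, and $|E|$ is a multiple of $|q|$, possibly zero. By Step 1, $|v(y)|\geq|q|$, and the claim follows. The same holds for right anchors and suffixes.

\emph{Step 3: $v\sigma_n(X)$ is $q$-periodic.} Let $x$ and $x'$ be consecutive growing letters of $X$. In $\sigma_n(X)$, the last growing letter coming from $x$ and the first coming from $x'$ delimit a factor $ydy'$. Here $y$ is a right anchor, $y'$ is a left anchor, and $d$ is static. Let $J$ consist of the last $|q|$ letters of $v(y)$, then $v(d)$, then the first $|q|$ letters of $v(y')$. By Step 2 and (\ref{static}), $J$ is a factor of $v\pi^m(ydy')$, and so of $W$.

Apart from a finite prefix, $v\sigma_n(X)$ is covered alternately by words $v\sigma_n(x)$ and words $J$, and neighbours overlap in at least $|q|$ letters. By recurrence, every factor of length $|q|+1$ therefore occurs in one of these words. All of them are factors of $W$, so (W3) applies.

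Since $v\sigma_n(X)=v_n(X)$, the words $w$ and $q$ are conjugate. Step 1 completes the proof.
\qed\end{proof}

\subsection{Bounding the Periods}

An \emph{annotation} of a path $e_1\cdots e_n$ starts from a non-empty set $V_n$ of letters at its last vertex. It lets $V_{t-1}$ be the set of letters in the images of $V_n$ under $e_t\cdots e_n$. The \emph{label} of a part of the path consists of its two end vertices, the sets attached to them, and the shape of its morphism restricted to these sets. With a zero added, labels form a finite semigroup $T$ that is computable from $H$. A part with an idempotent label is a loop, and it induces an endomorphism of some $V^*$ in whose images every letter occurs.

Simon's theorem \cite{Simon} says the following. Given a morphism from words to $T$, every non-empty word has a factorization tree of height at most $9|T|$ in which each node with more than two children has all its children mapped to one idempotent.

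\begin{lemma}\label{forest}
Given a non-decreasing computable function $\phi\geq3$, one can compute a number $M_\phi$ with this property. Every annotated path longer than $M_\phi$ has a part $\sigma_1\cdots\sigma_n$ in which all $\sigma_j$ have the same idempotent label and, for some $\ell$, each has at most $\ell$ edges and $n\geq\phi(\ell)$.
\end{lemma}
\begin{proof}
Put $\ell_0=1$, $\ell_{h+1}=\phi(\ell_h)\ell_h$, and $M_\phi=\ell_{9|T|}$. In a factorization tree, take a node of least height $h+1$ whose length exceeds $\ell_{h+1}$. Its children have length at most $\ell_h$, so there are more than $\phi(\ell_h)$ of them.
\qed\end{proof}

\begin{proposition}\label{bound}
From a morphic system $H$ one can compute a number $B$ with this property. If the set of values of $H$ is bounded, $w$ is primitive, and $H$ has arbitrarily long $w$-periodic values, then $|w|\leq B$.
\end{proposition}
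\begin{proof}
Let $s_0\geq2$ bound the lengths of the images of letters under the edges, and put $c=s_0^{2|T|}$. A \emph{witness} is a pair $(\alpha,X)$, where $\alpha$ is a path from the initial vertex and $X$ is admissible at its end, such that $\alpha(X)$ is $w$-periodic and $|w|\leq c\,|\alpha(x)|$ for some letter $x$ of $X$. It will be shown that a witness exists, and then that a shortest one has computably bounded length.

Let $\eta$ be the syntactic morphism of the regular language of $w$-periodic words. For a very large $M$, take a shortest path $\gamma$ such that some $\gamma(x)$ is $w$-periodic and has length at least $M$. Annotate $\gamma$ starting from $\{x\}$. Apply Lemma \ref{forest} with a large constant function, followed by the pigeonhole principle. This gives $\gamma=\alpha'\pi'\pi\beta$, where $\pi'$ and $\pi$ have the same idempotent label, with set $V$, and $\eta\alpha'\pi'\pi=\eta\alpha'\pi'$ on $V$.

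Put $\alpha=\alpha'\pi'$. For $y\in V$, the word $\alpha(y)$ is a factor of $\gamma(x)$. Hence $\alpha\pi^m(y)$ is $w$-periodic for all $m$. Moreover, $V$ has a growing letter. Otherwise $\pi'\pi=\pi$ on $V$ by Lemma \ref{shape}, and $\pi'$ could be deleted from $\gamma$. There are two cases.

Suppose that no anchor pushes, and let $y$ be growing. By (W4), there is a recurrent word $X$ whose factors are factors of the words $\pi^j(y)$. It is admissible, and by part 3 of Lemma \ref{shape} it contains a growing letter. So $(\alpha\pi^m,X)$ is a witness for large $m$.

Suppose that an anchor $y$ pushes, say a left one. Let $\pi_0$ be a shortest annotated path with the label of $\pi$. It has at most $|T|$ edges. Put $z=\pi(d_\pi)$ and $z_0=\pi_0(d_{\pi_0})$, so that $|z_0|\leq c$. By part 2 of Lemma \ref{shape}, $\pi^m(y)$ contains $z^{m-1}$, so $\alpha(z)$ is a power of a conjugate of $w$. Likewise $z_0^\omega$ is admissible. For fixed $m$, the words $(\pi^m\pi_0^m)^j(y)$ contain arbitrarily high powers of a word $u$ that has both $z^{m-1}$ and $z_0^{m-1}$ as factors. Apply ($*$) to $u^\omega$ with $m>\rho+1$. By (W2), $\alpha(z_0)$ is also a power of a conjugate of $w$. So $(\alpha,z_0^\omega)$ is a witness.

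Now take a witness $(\alpha,X)$ with $\alpha$ as short as possible, and annotate $\alpha$ starting from the letters of $X$. Choose $\phi(\ell)$ at least as large as the constant $n_2$ of Lemma \ref{period} for $s=s_0^\ell$ and for all alphabet sizes in $H$. Suppose that $\alpha$ is longer than $M_\phi$. Then $\alpha=\alpha'\sigma_1\cdots\sigma_n\beta$ as in Lemma \ref{forest}, and the setting of Section \ref{loops} applies to $\alpha'$ and $\beta(X)$.

If there is no growing letter, then $\sigma_1\sigma_2=\sigma_2$ on the letters concerned, and deleting $\sigma_1$ gives a shorter witness. If there is one, then $(\alpha'\sigma_1\cdots\sigma_{n-1},\ \sigma_n\beta(X))$ is a shorter witness by Lemma \ref{period}. Both are impossible. Hence $\alpha$ has at most $M_\phi$ edges, and $B=c\,s_0^{M_\phi}$ has the required property.
\qed\end{proof}

\section{Applications to Boundedness}

\begin{proposition}\label{main}
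It is decidable whether an indexed grammar $G$ generates a bounded language. If it does, then words $w_1,\ldots,w_k$ with $L(G)\subseteq w_1^*\cdots w_k^*$ can be computed.
\end{proposition}
\begin{proof}
Construct $H$ by Proposition \ref{transfer}, and compute $B\geq1$ by Proposition \ref{bound}. Let $\Pi$ be the set of finite words that are $q$-periodic for some $q$ with $|q|\leq B$. It is regular, bounded, and closed under factors.

Then $L(G)$ is bounded if and only if $L(G)\subseteq\Pi^m$ for some $m$. One direction holds because $\Pi^m$ is bounded. For the other, let $L(G)\subseteq w_1^*\cdots w_k^*$ with each $w_i$ primitive. The values of $H$ are factors of $L(G)$, so they form a bounded set. Thus each $w_i$ that is an essential period has length at most $B$. Every other $w_i$ occurs only with bounded exponents. So a suitable $m$ exists.

A gsm can cut its input greedily into longest possible words of $\Pi$, and output one symbol for each. As $\Pi$ is closed under factors, this uses the least possible number of words. Therefore $L(G)$ is bounded exactly when its image under the gsm is finite. The image is effectively an indexed language, so this is decidable \cite{Hayashi}.

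If the answer is positive, then $m$ is found by testing $L(G)\subseteq\Pi^m$ for $m=1,2,\ldots$, and the words are read off from $\Pi^m$.
\qed\end{proof}

Nested stack automata, which include one-way stack automata, can be converted to indexed grammars \cite{Aho69}. So can ET0L systems \cite{Culik}. The following is therefore immediate.

\begin{corollary}
Boundedness is decidable for one-way nondeterministic stack automata, nested stack automata, and ET0L systems.
\end{corollary}

An infinite set of prefixes of an infinite word is bounded exactly when the word is ultimately periodic. Hence ultimate periodicity is decidable for an infinite word given by an indexed grammar for infinitely many of its prefixes. The case of HD0L systems is the theorem of \cite{Durand13,Mitrofanov}.

\section{Lower Bounds for Higher-Order Grammars}

A higher-order grammar has simply typed nonterminals and rules $F\,x_1\cdots x_n\to t$. Letters have type $\mathsf W=o\to o$, and a constant $e$ of type $o$ ends each word. The order of the grammar is the largest order of the type of a nonterminal. It is \emph{safe} if no argument of order $j$ contains a variable of order less than $j$. Safe grammars of order $n$ correspond to pushdown automata of order $n$, and order two gives the indexed languages \cite{DG}. Many questions, including finiteness and letter-boundedness, are decidable at all orders \cite{CPSW}. On the other hand, Xiao and Sun recently showed that equivalence of deterministic schemes is undecidable at order four \cite{XS}. It is seen next that Proposition \ref{main} does not extend to all orders.

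Given positive integers $p_i,q_i$ for $i\geq1$, define
$$\varphi_i(a)=a^{p_i}b,\qquad\varphi_i(b)=a^{q_i}b,\qquad u_n=\varphi_1\cdots\varphi_n(a).$$

\begin{lemma}\label{collapse}
For an infinite set $I$, the language $\{u_n\mid n\in I\}$ is bounded if and only if $p_i=q_i$ for some $i$.
\end{lemma}
\begin{proof}
If $p_i=q_i$, then $u_n\in u_i^*$ for all $n\geq i$. Otherwise every $\varphi_i$ is injective. The $u_n$ are prefixes of an infinite word $X$, which is recurrent since $u_n$ occurs twice in $u_{n+2}$. If the language were bounded, then $X=q^\omega$ for a primitive $q$, by Lemma \ref{bounded}. Choose $n$ with $|u_n|\geq|q|$, and put $\Phi=\varphi_1\cdots\varphi_{n+1}$. Then $X$ is a product of the words $\Phi(a)$ and $\Phi(b)$. Both occur in this product, and both begin with $q$. By (W1), both are powers of $q$, which contradicts the injectivity of $\Phi$.
\qed\end{proof}

The Skolem problem asks whether a given linear recurrence sequence of integers has a zero term. Its decidability is a long-standing question \cite{OW}.

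\begin{proposition}
\begin{enumerate}
\item The Skolem problem reduces to boundedness for safe grammars of order three.
\item Boundedness is undecidable for safe grammars of order four.
\end{enumerate}
\end{proposition}
\begin{proof}
Represent numbers by Church numerals of the order-two type $\mathsf N=\mathsf W\to\mathsf W$. The safe rules
$$\mathit{Zero}\,f\,z\to z,\qquad\mathit{One}\,f\,z\to f\,z,\qquad\mathit{Add}\,m\,n\,f\,z\to m\,f\,(n\,f\,z),\qquad\mathit{Mul}\,m\,n\,f\,z\to m\,(n\,f)\,z$$
give a term $P(\vec x)$ for each polynomial $P$ with coefficients in $\mathbb N$. Add the rule $\mathit{Pow}\,n\,f\,g\,z\to n\,f\,(g\,z)$, which forms the word $f^ng$.

For part 1, separate positive and negative parts to write the sequence as $P(M^i\vec x_0)-Q(M^i\vec x_0)$. Here the matrix $M$, the vector $\vec x_0$, and the affine forms $P,Q$ are over $\mathbb N$, and $P,Q$ have positive constant terms. Start from $F\,\vec x_0\,a\,b$, with the rules
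$$F\,\vec x\,f\,g\to f\,e,\qquad F\,\vec x\,f\,g\to F\,(M\vec x)\,(\mathit{Pow}\,P(\vec x)\,f\,g)\,(\mathit{Pow}\,Q(\vec x)\,f\,g).$$
This grammar is safe and has order three. It generates $\{u_n\mid n\geq0\}$, where the differences $p_i-q_i$ are the terms of the sequence. So Lemma \ref{collapse} applies.

For part 2, let $P$ and $Q$ be polynomials over $\mathbb N$ in $k\geq1$ variables, with positive constant terms. It is undecidable whether $P(\vec x)=Q(\vec x)$ has a solution in $\mathbb N^k$ \cite{Mat}. Put $\vec x^{(0)}=\vec x$, and let $\vec x^{(j)}$ be $\vec x$ with its $j$th entry increased by one. For variables $U,V$ of the order-three type $\mathsf N^k\to\mathsf W\to\mathsf W\to\mathsf W$, define the terms
$$f_0=f,\qquad g_0=g,\qquad f_{j+1}=U\,\vec x^{(j)}f_j\,g_j,\qquad g_{j+1}=V\,\vec x^{(j)}f_j\,g_j\qquad(0\leq j\leq k).$$
Start from $F\,A_0\,B_0$, with the rules
\begin{align*}
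A_0\,\vec x\,f\,g\,z&\to\mathit{Pow}\,P(\vec x)\,f\,g\,z, & B_0\,\vec x\,f\,g\,z&\to\mathit{Pow}\,Q(\vec x)\,f\,g\,z,\\
A_1\,U\,V\,\vec x\,f\,g\,z&\to f_{k+1}\,z, & B_1\,U\,V\,\vec x\,f\,g\,z&\to g_{k+1}\,z,\\
F\,U\,V&\to U\,\vec0\,a\,b\,e, & F\,U\,V&\to F\,(A_1\,U\,V)\,(B_1\,U\,V).
\end{align*}
This grammar is safe and has order four. After $d$ uses of the last rule, the two arguments of $F$ describe a family of morphisms $\Phi_d(\vec x)$. The morphism $\Phi_0(\vec x)$ maps $a$ to $a^{P(\vec x)}b$ and $b$ to $a^{Q(\vec x)}b$, and
$$\Phi_{d+1}(\vec x)=\Phi_d(\vec x^{(0)})\,\Phi_d(\vec x^{(1)})\cdots\Phi_d(\vec x^{(k)}).$$
So the products $\Phi_d(\vec0)$ are initial parts of one infinite sequence $\varphi_1\varphi_2\cdots$, in which exactly the morphisms $\Phi_0(\vec x)$, $\vec x\in\mathbb N^k$, occur. The language generated is $\{u_n\mid n=(k+1)^d,\ d\geq0\}$. By Lemma \ref{collapse}, it is bounded if and only if the equation has a solution.
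\qed\end{proof}

Replace the two rules for $F$ in part 2 by the single rule $F\,U\,V\to U\,\vec0\,a\,b\,(F\,(A_1\,U\,V)\,(B_1\,U\,V))$. The result is a deterministic scheme that generates the infinite concatenation of the same words. If the equation has a solution, this word is ultimately periodic. Conversely, the factors of an ultimately periodic word form a bounded language. Hence:

\begin{corollary}
It is undecidable whether a deterministic safe scheme of order four generates an ultimately periodic word. In particular, it is undecidable whether such a scheme generates a regular tree.
\end{corollary}

\section{Conclusions and Future Directions}

Boundedness is shown to be decidable for indexed grammars, and so for stack automata and ET0L systems. The regular store language reduces the problem to a graph of morphisms. In that graph, any long sequence of loops with a common idempotent shape either does nothing or already reveals the period. Two orders higher, the problem becomes undecidable.

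Order three is left open, although a positive answer there would also settle the Skolem problem. The complexity at order two is open as well. The number $B$ comes from a recursion whose depth is itself large, and no attempt is made here to reduce it.

\end{document}
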